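\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Nv}{\mathcal{N}_{\mathrm v}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Invariant subspaces of semigroups in nilpotent Lie groups}
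\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible unitary representation of a connected
nilpotent Lie group and let $S$ be a subsemigroup with nonempty interior.
It is shown that either $\pi(S)$ spans a weak star dense algebra, or $\pi$
can be induced from a character in such a way that $\pi(S)$ leaves
invariant a nontrivial subspace of the form $L^2(E)$. The second
alternative holds exactly when the distribution character of $\pi$
vanishes on the interior of $S$, and exactly when this interior misses a
polarising subgroup. For Lie semigroups the invariant subspace lattice is
compact. For an open dense family of generating sets it is trivial, or is
the Volterra nest, or is the disc of Katavolos and Power, or else contains
a Hilbert cube. The main theorem fails for an exponential solvable group.
\end{abstract}

\maketitle

\section{Introduction}

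Let $\pi$ be a unitary representation of a Lie group $G$ on a Hilbert
space $\cH$ and let $S$ be a subsemigroup of $G$. The closed subspaces $K$
which are invariant for $\pi(S)$ form a lattice $\Lat\pi(S)$, which we
topologise by strong convergence of the projections $[K]$. This lattice
can be large even when $\pi$ is irreducible. The basic example is the Weyl
semigroup
\[
\cW=\{\zeta M_\lambda D_\mu:\lambda,\mu\ge0,\ |\zeta|=1\}
\]
on $L^2(\bR)$, where $M_\lambda f(x)=e^{i\lambda x}f(x)$ and
$D_\mu f(x)=f(x-\mu)$. Katavolos and Power~\cite{KP1} showed that
$\Lat\cW$ is a closed disc. Further lattices have been determined for the
$ax+b$ semigroup~\cite{KP2}, for $SL_2(\bR_+)$~\cite{Lev} and for the
semigroup of translations, dilations and multiplications~\cite{KaP1}.
Levene and Power~\cite{LP} accounted for the topology of the first two
examples by computing limits of Beurling projections. They proposed an
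extension to several variables and to groups of higher rank, where they
expected further closed manifolds of projections to appear.

All these lattices act on $L^2(\bR)$, and their determination starts from
Beurling's theorem. In several variables there is no such starting point.
The algebras associated with cones in $\bR^{2n}$ have recently been
studied by Qin~\cite{Qin}, but we know of no general criterion which
decides even whether $\Lat\pi(S)$ is nontrivial.

We settle this question for every irreducible representation of a
connected nilpotent Lie group and every semigroup $S$ with nonempty
interior $S^\circ$. By Kirillov's theory, $\pi$ is induced from a
character of a subgroup $P$, usually in many different ways. In each such
realisation it acts on $L^2(G/P)$ by weighted composition operators, and
an $S$-invariant set $E\subseteq G/P$ gives an invariant subspace
$L^2(E)$. We call subspaces of this form \emph{Volterra subspaces}. Our
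main result, Theorem~\ref{thm:main}, is that \emph{if $\pi(S)$ has any
nontrivial invariant subspace then it has a nontrivial invariant Volterra
subspace}. More precisely, if $\Theta$ is the distribution character of
$\pi$ then
\begin{align*}
\Lat\pi(S)\text{ is nontrivial}
&\iff \Theta\text{ vanishes on }S^\circ\\
&\iff S^\circ\cap P=\emptyset\text{ for some such }P,
\end{align*}
and when these conditions fail, $\pi(S)$ spans a weak star dense
subalgebra of $\cB(\cH)$. Thus the invariant subspace problem for $\pi(S)$
is equivalent to a question about the transitivity of $S$ on finite
dimensional homogeneous spaces.

Two features of the problem are illustrated in Section~\ref{sec:2}. First,
in two variables there are already invariant subspaces which are not
Volterra subspaces, so the subspace that is given may be quite unlike the
one to be found. Secondly, although a proper semigroup with interior points
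always lies in a half space $\{\chi\ge0\}$ for a nonzero homomorphism
$\chi:G\to\bR$ (see \cite{HHL}, \cite{AV}), such half spaces do not
account for all the semigroups which have invariant subspaces.

The main tool is Theorem~\ref{thm:limit}. It concerns a unitary $U$ which
commutes with $\pi$ up to scalars, and it shows that the nonvanishing of a
single trace forces $[U^kK]\to I$ and $[U^{-k}K]\to0$ for \emph{every}
nontrivial invariant subspace $K$. Comparing these limits in opposite
directions, we obtain a semigroup substitute for the lemma on which
Kirillov's induction~\cite{Kir} is based.

In Section~\ref{sec:5} we turn to manifolds of projections. The lattice of
a Lie semigroup is compact, and when nontrivial it is a union of
continuous nests, as $\Lat\cW$ is. However, Theorem~\ref{thm:class} shows
that for generic generating sets the only nontrivial lattices of finite
dimension are the Volterra nest and $\Lat\cW$ itself. So the disc, which
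is half of the Fourier-Plancherel sphere of \cite{KP2} and~\cite{LP}, has
no generic analogue of higher dimension among these lattices. Finally we
show that the main theorem does not extend to exponential solvable groups.

Some of the ingredients are classical. A proper weakly closed algebra need
not have an invariant subspace~\cite{OAI}, but our algebras contain
compact operators and so Lomonosov's lemma~\cite{Lom} applies. Its use
with vanishing traces is standard~\cite{RR}, and the derivation of
compactness of a lattice from a supply of compact operators is due to
Wagner~\cite{Wag}. The new steps are the passage from an invariant
subspace to the vanishing of $\Theta$ and, above all, the passage from
there to the subgroup~$P$.

\section{Semigroups and Volterra subspaces}\label{sec:2}

Except in Section~\ref{sec:exp}, $G$ is a connected, simply connected
nilpotent Lie group with Lie algebra $\fg$, and $\pi$ is an irreducible
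unitary representation of $G$ on $\cH$. Simple connectedness is no
restriction, since both $\pi$ and $S$ may be pulled back to the universal
cover. Semigroups are nonempty, and homomorphisms are continuous.

Fix a point $\ell$ of the coadjoint orbit of $\pi$, let $G_\ell$ be its
stabiliser and let $2n$ be the dimension of the orbit. Write $\Lambda$ for
the vector space of homomorphisms $\chi:G\to\bR$ which vanish on $G_\ell$.
We need three facts from Kirillov's theory; see \cite{CG}, Sections 2.2,
4.2 and 2.5 respectively.

\begin{enumerate}
\item[(K1)] $\pi$ is equivalent to $\Ind_P^G\omega$ for some closed
connected subgroup $P$ and unitary character $\omega$ of $P$. We call any
such $P$ a \emph{polarisation} of $\pi$. Up to conjugacy, the Lie algebras
of these groups are the subalgebras which are maximal isotropic subspaces
for the form $\ell([X,Y])$. The space $G/P$ is diffeomorphic to $\bR^n$.
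\item[(K2)] The map $\phi\mapsto\pi(\phi)=\int\phi(g)\pi(g)\,dg$ is
continuous from $C_c^\infty(G)$ to the trace class. The \emph{character}
$\Theta(\phi)=\tr\pi(\phi)$ is a conjugation invariant distribution.
\item[(K3)] Let $\chi:G\to\bR$ be a nonzero homomorphism with kernel $N$.
If $\chi\notin\Lambda$ then $\pi|_N$ is irreducible. If $\chi\in\Lambda$
then $\pi$ is induced from an irreducible representation $\rho$ of $N$.
\end{enumerate}

In the last case, choose $X\in\fg$ with $\chi(\exp X)=1$. Then we may take
$\cH=L^2(\bR,\cH_\rho)$, with
\begin{equation}\label{eq:model}
(\pi(\exp tX)f)(x)=f(x-t),\qquad(\pi(h)f)(x)=\rho_x(h)f(x)
\end{equation}
for $h\in N$, where $\rho_x(h)=\rho(\exp(-xX)h\exp(xX))$. Each $\rho_x$ is
irreducible and induces $\pi$. Let $U_\chi(t)$ be multiplication by
$e^{itx}$, and put $U_0(t)=I$.

We say that a unitary $U$ \emph{implements} a homomorphism $\chi:G\to\bR$
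if
\[
U\pi(g)U^*=e^{i\chi(g)}\pi(g),\qquad g\in G.
\]
By Schur's lemma $U$ is unique up to a scalar. For $\chi\in\Lambda$ the
operator $U_\chi(t)$ implements $t\chi$. Conversely, if $U$ implements
$\chi\ne0$ then $U$ is a nonscalar operator commuting with
$\pi(\ker\chi)$, and so $\chi\in\Lambda$ by~(K3).

\begin{defn}
A \emph{Volterra subspace} of $\cH$ is one which corresponds, under a
unitary equivalence $\pi\cong\Ind_P^G\omega$ as in (K1), to the space
$L^2(E)$ of functions supported in a measurable set $E\subseteq G/P$.
\end{defn}

Since $\pi(g)L^2(E)=L^2(gE)$, the projections onto the translates of a
Volterra subspace commute with one another. Note also that $\Lat\pi(S)$ is
nontrivial if and only if there are nonzero vectors $u,v$ with
$\langle\pi(s)u,v\rangle=0$ for all $s\in S$.

\begin{defn}
Let $\Gamma\subseteq\fg$ generate $\fg$ as a Lie algebra. The \emph{Lie
semigroup} $S_\Gamma$ consists of the products
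$\exp(t_1X_1)\cdots\exp(t_kX_k)$ with $X_j\in\Gamma$ and $t_j\ge0$. Such a
product is \emph{regular} if each $t_j$ is positive and the derivative of
the product with respect to $(t_1,\dots,t_k)$ is surjective.
\end{defn}

Regular products lie in $S_\Gamma^\circ$, and every neighbourhood of the
identity $e$ contains one (\cite{Jur}, Chapter~3). Hence $S_\Gamma^\circ$
is dense in $S_\Gamma$.

\begin{eg}
Modulo scalars, $\cW$ is the image of the Lie semigroup of the Heisenberg
group with generators $ix$ and $-d/dx$. By~\cite{KP1}, its lattice is the
union of the Volterra nest
\[
\Nv=\{L^2(t,\infty):-\infty\le t\le\infty\}
\]
and the set of subspaces $e^{i\lambda x-isx^2}H^2(\bR)$ with
$\lambda\in\bR$ and $s\ge0$. Each of these is a Volterra subspace, for a
polarisation which depends on~$s$.
\end{eg}

\begin{eg}\label{eg:xy}
The operators $\pm\partial_x$, $\pm\partial_y$ and $ixy^2$ generate a
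nilpotent Lie algebra, whose group acts irreducibly on $L^2(\bR^2)$. Their
Lie semigroup $S$ contains all translations, so it leaves no nontrivial
space $L^2(E)$, $E\subseteq\bR^2$, invariant. The only homomorphisms which
are nonnegative on $S$ are multiples of the coefficient of $xy^2$. This
coefficient is not in $\Lambda$, because its kernel contains the
Heisenberg group and so acts irreducibly. Hence the only half space
containing $S$ has trivial lattice. Nevertheless
$H^2(\bR)\otimes L^2(\bR)$ is invariant for $S$, since $y^2\ge0$. It is
the Volterra subspace $L^2(\{\xi>0\})$ of the realisation obtained by
taking the Fourier transform in~$x$.
\end{eg}

\begin{eg}
Let $F$ be the Fourier-Plancherel transform. Put
\[
K_t=L^2(-t,t)+F^*L^2(-t,t)
\]
for $t>0$, and $K_t=\{0\}$ for $t\le0$. The sum is closed, since the
summands have zero intersection and their projections have compact
product. If $|\lambda|,|\mu|\le\tau$ then
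$M_\lambda D_\mu K_t\subseteq K_{t+\tau}$. Thus
$K=\int^\oplus K_t\,dt\subseteq L^2(\bR^2)$ is invariant for a Lie
semigroup of the five dimensional Heisenberg group. For $0<t<1$ the spaces
$K_t$ and $M_2D_2K_t$ have zero intersection but are not orthogonal,
because a nonzero function with compactly supported Fourier transform
cannot vanish on an interval. So their projections do not commute, and $K$
is not a Volterra subspace.
\end{eg}

\section{Traces and limits of projections}

Throughout this section $S$ is an open subsemigroup of $G$. We begin with
two elementary lemmas.

\begin{lem}\label{lem:absorb}
If $L\subseteq S$ is compact and $g,h\in G$, then $gL^kh\subseteq S$ for
all sufficiently large $k$.
\end{lem}
\begin{proof}
By symmetry and the semigroup property, it is enough to find one $k$ with
$gL^k\subseteq S$. We use induction on $\dim G$, the case of the trivial
group being clear. The centre $Z(G)$ is a nonzero vector group, and the
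inductive hypothesis for $G/Z(G)$ gives $gL^j\subseteq SZ(G)$ for some
$j$. By compactness, $gL^j\subseteq SA$ for a finite set
$A\subseteq Z(G)$. Choose a neighbourhood $V$ of $e$ in $Z(G)$ with
$VL\subseteq S$, and then $m$ with $A\subseteq V^m$. Now
\[
gL^{j+m}\subseteq SAL^m\subseteq S(VL)^m\subseteq S.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:powers}
If $B$ is a trace class operator with $\tr B\ne0$, then no power of $B$ is
zero and the sequence $B^k/\|B^k\|$ is relatively compact in the operator
norm.
\end{lem}
\begin{proof}
By Lidskii's theorem the trace is the sum of the eigenvalues, so the
spectral radius $r$ of $B$ is positive. Let $Q$ be the Riesz projection
for the eigenvalues of modulus $r$. Then $\|B^k\|\ge r^k$, while $B(I-Q)$
has spectral radius less than $r$. So $B^k(I-Q)/\|B^k\|\to0$. The
operators $B^kQ/\|B^k\|$ form a bounded subset of the finite dimensional
space $Q\cB(\cH)Q$.
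\end{proof}

\begin{thm}\label{thm:limit}
Let $U$ implement $\chi\in\Lambda$ and suppose that $\tr(U\pi(\phi))\ne0$
for some $\phi\in C_c^\infty(S)$. Then for every nontrivial subspace
$K\in\Lat\pi(S)$,
\[
[U^kK]\to I\quad\text{and}\quad[U^{-k}K]\to0
\]
in the strong operator topology as $k\to\infty$.
\end{thm}
\begin{proof}
Put $B=U\pi(\phi)$ and $C_k=B^k/\|B^k\|$. We have
$\pi(\psi)U=U\pi(e^{-i\chi}\psi)$ for $\psi\in C_c^\infty(G)$. So for
$g,h\in G$,
\[
\pi(g)C_k\pi(h)=U^k\pi(\psi_k),
\]
where $\psi_k$ is supported in $g(\supp\phi)^kh$. By
Lemma~\ref{lem:absorb} this set lies in $S$ for large $k$, and then
\begin{equation}\label{eq:inside}
\pi(g)C_k\pi(h)K\subseteq U^kK.
\end{equation}

By Lemma~\ref{lem:powers}, every subsequence of $(C_k)$ has a further
subsequence $(C_{k_j})$ converging in norm to an operator $C$ of norm one.
By~\eqref{eq:inside}, $[U^{k_j}K]w\to w$ for every vector
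$w=\pi(g)C\pi(h)u$ with $u\in K$. Since $\pi$ is irreducible, the vectors
$\pi(h)u$ have dense span. So some $C\pi(h)u$ is nonzero, and the vectors
$w$ have dense span as well. Hence $[U^{k_j}K]\to I$. As the original
subsequence was arbitrary, $[U^kK]\to I$.

Now $K^\perp\in\Lat\pi(S^{-1})$, and the function
$\phi^*(g)=\overline{\phi(g^{-1})}$ lies in $C_c^\infty(S^{-1})$ and
satisfies $\tr(U^*\pi(\phi^*))=\overline{\tr B}\ne0$. The first part,
applied to $S^{-1}$ and $U^*$, gives $[U^{-k}K^\perp]\to I$.
\end{proof}

Recall Lomonosov's lemma (\cite{Lom}, \cite{RR}): if $\cB$ is an algebra of
operators such that $\cB u$ is dense for every $u\ne0$, and $C$ is a
nonzero compact operator, then $1$ is an eigenvalue of $AC$ for some
$A\in\cB$.

\begin{prop}\label{prop:trace}
(i) If $\Theta$ does not vanish on $S$ then the span of $\pi(S)$ is weak
star dense in $\cB(\cH)$.

(ii) Let $\chi\in\Lambda$ and suppose that $\tr(U_\chi(t)\pi(\phi))=0$ for
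all $t\in\bR$ and $\phi\in C_c^\infty(S)$. Then there are nonzero vectors
$u,v$ such that
\begin{equation}\label{eq:vanish}
\langle U_\chi(t)\pi(s)u,v\rangle=0,\qquad t\in\bR,\ s\in S.
\end{equation}

In particular, $\Lat\pi(S)$ is nontrivial if and only if $\Theta$ vanishes
on~$S$.
\end{prop}
\begin{proof}
(i) Form the operators $C_k$ and $C$ of the previous proof with $U=I$. The
weak star closed span of $\pi(S)$ contains $\pi(g)C_k\pi(h)$ for large
$k$, and so it contains $\pi(g)C\pi(h)$ for all $g,h\in G$. The span of
$\pi(G)$ is weak star dense, so it contains $\cB(\cH)C\cB(\cH)$, and hence
every operator of rank one.

(ii) The span $\cB$ of the operators $U_\chi(t)\pi(\phi)$ is a nonzero
algebra, since $C_c^\infty(S)$ is closed under convolution. If $B\in\cB$
then $\tr B^k=0$ for all $k\ge1$. By Lidskii's theorem all power sums of
the eigenvalues of $B$ vanish, so $B$ is quasinilpotent. By Lomonosov's
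lemma there are nonzero vectors $u,v$ with $\cB u\perp v$, and this
gives~\eqref{eq:vanish}.

The last assertion follows from (i) and the case $\chi=0$ of~(ii).
\end{proof}

\section{Existence of Volterra subspaces}

To descend from $G$ to a subgroup $\ker\chi$ we need an invariant subspace
which decomposes along the fibres of~\eqref{eq:model}. There is no reason
for a given subspace to do so, and $\chi$ must be chosen to suit $S$.
Proposition~\ref{prop:kirillov} shows that a suitable choice is always
possible. The two lemmas which precede it are needed when $\Lambda$ is one
dimensional.

\begin{lem}\label{lem:parabola}
Let $\mu$ be a finite complex measure on $\bR$. If
$\int e^{i(ax^2+bx)}\,d\mu(x)=0$ for all $(a,b)$ in a neighbourhood of the
origin in $\bR^2$, then $\mu=0$.
\end{lem}
\begin{proof}
For fixed small $b$ the integral is continuous for
$\operatorname{Im}a\ge0$ and analytic for $\operatorname{Im}a>0$. It
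vanishes on a real interval, so it vanishes at $a=i$. Thus the Fourier
transform of $e^{-x^2}d\mu(x)$, which is entire, vanishes on an interval.
\end{proof}

\begin{lem}\label{lem:hyper}
Let $\beta:G\to\bR$ be a homomorphism which is not in $\Lambda$ and let
$O\subseteq G$ be open. If $\Theta$ vanishes on $O\setminus\ker\beta$ then
it vanishes on~$O$.
\end{lem}
\begin{proof}
By (K3), the restriction $\sigma$ of $\pi$ to $N=\ker\beta$ is
irreducible. Choose $X\in\fg$ with $\beta(\exp X)=1$. Let
$\phi\in C_c^\infty(O)$ and put $\phi_x(h)=\phi(\exp(xX)h)$ for $h\in N$.
By (K2) for $\sigma$, the trace norms $\|\sigma(\phi_x)\|_1$ are bounded.
Let $\kappa\in C_c^\infty(\bR)$ be equal to $1$ near $0$ and put
$\phi^\varepsilon=\kappa(\beta/\varepsilon)\phi$. By hypothesis
$\Theta(\phi)=\Theta(\phi^\varepsilon)$. On the other hand
\[
\pi(\phi^\varepsilon)
=\int\kappa(x/\varepsilon)\pi(\exp xX)\sigma(\phi_x)\,dx
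\]
has trace norm $O(\varepsilon)$ as $\varepsilon\to0$.
\end{proof}

\begin{prop}\label{prop:kirillov}
Let $S$ be an open subsemigroup on which $\Theta$ vanishes. Then there are
a nonzero $\chi\in\Lambda$ and nonzero vectors $u,v$ for
which~\eqref{eq:vanish} holds.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:trace} there is a nontrivial $K\in\Lat\pi(S)$.

\medskip
\emph{Case 1: $\dim\Lambda\ge2$.} Let $\cP$ be the set of
$\chi\in\Lambda$ such that $\tr(U\pi(\phi))\ne0$ for some
$\phi\in C_c^\infty(S)$, where $U$ implements $\chi$. By hypothesis
$0\notin\cP$. If $\chi_1,\dots,\chi_d$ is a basis of $\Lambda$ then
$\sum t_j\chi_j$ is implemented by $U_{\chi_1}(t_1)\cdots U_{\chi_d}(t_d)$,
which is strongly continuous in $(t_j)$. So $\cP$ is open, and so is the
cone $\cC=\bigcup_{t>0}t\cP$.

We claim that $\cC\cap(-\cC)=\emptyset$. If not then, since $\cP$ is open,
there are $\chi\in\Lambda$ and positive rationals $a,b$ with
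$a\chi\in\cP$ and $-b\chi\in\cP$. Rescaling $\chi$, we may take $a$ and
$b$ to be integers. Let $U$ implement $\chi$. Theorem~\ref{thm:limit} for
$U^a$ gives $[U^{ak}K]\to I$, and for $U^{-b}$ it gives $[U^{bk}K]\to0$.
Then $[U^{abk}K]$ has two different limits, which proves the claim.

Since $\Lambda\setminus\{0\}$ is connected, it is not the union of $\cC$
and $-\cC$. So there is $\chi\ne0$ such that the line $\bR\chi$ misses
$\cP$, and Proposition~\ref{prop:trace}(ii) applies.

\medskip
Suppose from now on that $\dim\Lambda\le1$. Every element of $\Lambda$
vanishes on the identity component of $\ker\pi$, so we may divide by this
subgroup and assume that $\ker\pi$ is discrete. By Schur's lemma the
centre of $\fg$ is then a line $\bR Z$, with $\pi(\exp tZ)=e^{it}I$. Since
$\dim\cH>1$, the algebra $\fg$ is not abelian and $\dim\fg\ge3$. By
Engel's theorem there are $Y,Y'\in\fg$, with $Z,Y,Y'$ linearly
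independent, such that
\[
\Ad(g)Y=Y+\alpha(g)Z,\qquad\Ad(g)Y'=Y'+\beta(g)Y+\gamma(g)Z.
\]
Here $\alpha$ and $\beta$ are homomorphisms,
$\gamma(gh)=\gamma(g)+\gamma(h)+\alpha(g)\beta(h)$, and $\alpha\ne0$ since
$Y$ is not central. Write $\pi(\exp tY)=e^{ity}$ with $y$ self-adjoint.
Then $\pi(g)y\pi(g)^*=y+\alpha(g)$, and so $e^{-ity}$ implements
$t\alpha$. Hence $\Lambda=\bR\alpha$, and we have to find nonzero $u,v$
with
\begin{equation}\label{eq:goal}
\langle e^{ity}\pi(s)u,v\rangle=0,\qquad t\in\bR,\ s\in S.
\end{equation}

\medskip
\emph{Case 2: $\beta\notin\Lambda$.} The group $A=\exp(\bR Y+\bR Z)$ is
normal, so $AS$ is an open subsemigroup. Also $\beta$ vanishes on $A$,
because $Y$ is central modulo $\bR Z$. For $s\in S$ and $a\in\bR$,
\begin{align*}
\exp(aY')\,s\exp(-aY')&=\exp(aY')\exp(-a\Ad(s)Y')\,s\\
&\in\exp(\bR Z)\exp(-a\beta(s)Y)\,s.
\end{align*}
So each point of $AS\setminus\ker\beta$ is a central translate of a
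conjugate of a point of $S$. The support of $\Theta$ is invariant under
conjugation and under central translation. Thus $\Theta$ vanishes on
$AS\setminus\ker\beta$, and by Lemma~\ref{lem:hyper} it vanishes on $AS$.
Proposition~\ref{prop:trace} for $AS$ now gives~\eqref{eq:goal}.

\medskip
\emph{Case 3: $\beta=b\alpha$ with $b\in\bR$.} Since $\exp(\bR Y')$ fixes
$Y'$, the homomorphism $\beta$ vanishes on it. So if $b\ne0$ then $\alpha$
vanishes on it too, and $[Y',Y]=0$. Thus, whatever the value of $b$,
\[
\pi(g)\pi(\exp aY')\pi(g)^*
=e^{ia\gamma(g)}\pi(\exp aY')e^{iab\alpha(g)y}.
\]
It follows that the unitaries $V_a=\pi(\exp aY')e^{-iaby^2/2}$ satisfy
\[
\pi(g)V_a\pi(g)^*=e^{ia\delta(g)}V_a,
\]
where $\delta$ is the homomorphism $\gamma-b\alpha^2/2$. So $V_a^*$
implements $a\delta$. Hence $\delta=c\alpha$ for some $c\in\bR$, and $V_a$
is a scalar multiple of $e^{iacy}$. If $b$ were zero then $Y'-cY$ would be
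central, so $b\ne0$. We conclude that $\pi(\exp aY'\exp tY)$ is a scalar
multiple of
\[
\exp i\big(\tfrac12ab\,y^2+(ac+t)y\big).
\]
Take nonzero $u\in K$ and $v\in K^\perp$, and let $s\in S$. For all small
$a$ and $t$ the element $\exp(aY')\exp(tY)s$ lies in $S$. So
Lemma~\ref{lem:parabola} applies to the spectral measure of $y$ associated
with the vectors $\pi(s)u$ and $v$. This measure is therefore zero, which
gives~\eqref{eq:goal}.
\end{proof}

\begin{thm}\label{thm:main}
Let $\pi$ be an irreducible unitary representation of a connected, simply
connected nilpotent Lie group $G$, and let $S$ be a subsemigroup with
nonempty interior $S^\circ$. The following are equivalent.
\begin{enumerate}
\item[(i)] The span of $\pi(S)$ is not weak star dense in $\cB(\cH)$.
\item[(ii)] $\pi(S)$ has a nontrivial closed invariant subspace.
\item[(iii)] The character of $\pi$ vanishes on $S^\circ$.
\item[(iv)] $S^\circ\cap P=\emptyset$ for some polarisation $P$ of $\pi$.
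\item[(v)] $S$ is not transitive on $G/P$ for some polarisation $P$ of
$\pi$.
\item[(vi)] $\pi(S)$ has a nontrivial invariant Volterra subspace.
\end{enumerate}
The subspace in (vi) may be taken to be $L^2(E)$ where $SE\subseteq E$ and
both $E$ and its complement have interior points.
\end{thm}
\begin{proof}
Note that $S^\circ$ is an open subsemigroup and $SS^\circ\subseteq
S^\circ$. Clearly (vi) implies (ii) and (ii) implies (i), while (i)
implies (iii) by Proposition~\ref{prop:trace}(i).

Suppose that (iv) holds. Then $E=S^\circ P/P$ is a nonempty open set with
$SE\subseteq E$. It is disjoint from the open set $(S^\circ)^{-1}P/P$,
since $s_1P=s_2^{-1}P$ would give $s_2s_1\in S^\circ\cap P$. This proves
(v), (vi) and the last assertion. Conversely, if $s\in S^\circ\cap P$ and
$g,h\in G$, then Lemma~\ref{lem:absorb} gives an element $gs^kh^{-1}$ of
$S$, and this maps $hP$ to $gP$. So (v) implies (iv).

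It remains to show that (iii) implies (iv). We may assume that $S$ is
open, and we use induction on $\dim G$; for the trivial group (iii) cannot
hold. Take $\chi$, $u$ and $v$ from Proposition~\ref{prop:kirillov}, put
$N=\ker\chi$ and realise $\pi$ as in~\eqref{eq:model}. By induction in
stages, every polarisation $P\subseteq N$ of any $\rho_x$ is a
polarisation of $\pi$. So there is nothing more to prove if
$S\cap N=\emptyset$.

Otherwise $S_1=S\cap N$ is an open subsemigroup of $N$. Moreover $\chi(S)$
is an open subsemigroup of $\bR$ containing $0$, so it is all of $\bR$.
For $s_0\in S$, replacing $u$ by $\pi(s_0)u$ preserves~\eqref{eq:vanish}
and translates the set $\{x:u(x)\ne0\}$ by $\chi(s_0)$. We may therefore
assume that $u(x)$ and $v(x)$ are both nonzero on a set of positive
measure. For $h\in S_1$, equation~\eqref{eq:vanish} reads
\[
\int e^{itx}\langle\rho_x(h)u(x),v(x)\rangle\,dx=0,\qquad t\in\bR,
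\]
and so the inner product vanishes for almost every $x$. Let $h$ run
through a countable dense subset of $S_1$ and use continuity in $h$. We
obtain a point $x$ such that $u(x)\ne0$, $v(x)\ne0$ and
\[
\langle\rho_x(h)u(x),v(x)\rangle=0,\qquad h\in S_1.
\]
Thus $\Lat\rho_x(S_1)$ is nontrivial, and by Proposition~\ref{prop:trace}
the character of $\rho_x$ vanishes on $S_1$. By the inductive hypothesis
$\rho_x$ has a polarisation $P$ with $S_1\cap P=\emptyset$. This is a
polarisation of $\pi$ which misses~$S$.
\end{proof}

\begin{rem}
By duality, (i) says that some nonzero function
$g\mapsto\tr(A\pi(g))$, with $A$ of trace class, vanishes on $S$. So the
theorem also determines which semigroups with interior points are sets of
uniqueness for the coefficients of $\pi$. Every polarisation contains a
conjugate of $G_\ell$, so a sufficient condition for uniqueness is that
$S$ be transitive on the coadjoint orbit. Example~\ref{eg:xy} shows that
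in (iv) and (v) it is not enough to test one fixed polarisation.
\end{rem}

\section{Lattices and manifolds}\label{sec:5}

We now ask which lattices of Lie semigroups are manifolds of projections.
Compactness, and the decomposition into nests, hold in general. Finite
dimensionality turns out to be very rare.

\subsection{Compactness and nests}

\begin{prop}
Let $S$ be a Lie semigroup in $G$. Then $\Lat\pi(S)$ is compact. If it is
nontrivial then it is a union of continuous nests joining $0$ to $I$, and
so it is path connected.
\end{prop}
\begin{proof}
The algebra $\cB=\pi(C_c^\infty(S^\circ))$ consists of compact operators.
Since $S^\circ$ is dense in $S$, the weak closure of $\cB$ contains
$\pi(S)$, and in particular $I$. So $\Lat\cB=\Lat\pi(S)$. Any sequence of
invariant projections has a subsequence $(Q_j)$ which converges weakly, to
$A$ say. For $B\in\cB$ we have $(I-Q_j)BQ_j=0$, and $BQ_j\to BA$ strongly.
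So $(I-A)BA=0$, and therefore $(I-A)A=0$. Thus $A$ is an invariant
projection and the convergence is strong.

Suppose that the lattice is nontrivial. Then $\cB$ consists of
quasinilpotent operators, by Proposition~\ref{prop:trace} and its proof.
Each invariant subspace lies in a maximal chain of invariant subspaces,
and such a chain is complete. If it had a gap $K_0\subset K_1$, then the
compression of $\cB$ to $K_1\ominus K_0$ would be an algebra of compact
quasinilpotent operators for which each nonzero vector has dense orbit.
This contradicts Lomonosov's lemma.
\end{proof}

\subsection{Finite dimensional lattices}

Recall that $\pi$ acts on functions of $n$ variables, where $2n$ is the
dimension of its orbit.

\begin{prop}\label{prop:one}
If $n=1$ and $S$ is a Lie semigroup, then $\Lat\pi(S)$ is trivial or is
unitarily equivalent to $\Nv$ or to $\Lat\cW$.
\end{prop}
\begin{proof}
A polarisation $P$ has codimension one, so it is the kernel of some
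$\chi\in\Lambda$, and \eqref{eq:model} holds with $\rho=\omega$. For $Y$
in the Lie algebra of $P$, the operator $\pi(\exp Y)$ is multiplication by
$e^{ip_Y}$, where $p_Y$ is a real polynomial depending linearly on $Y$.
These polynomials form a translation invariant space. So they are all the
real polynomials of degree at most $d$, for some $d$, and $d\ge1$ by
irreducibility.

If $d=1$ then, up to scalars, $\pi(S)$ consists of the operators
$M_\lambda D_\mu$ with $(\lambda,\mu)$ in a convex cone with interior
points. The lattice depends only on the closure of the cone. The action of
$SL_2(\bR)$ on these parameters is unitarily implemented (see
also~\cite{KaP2}, Section~2). So we may take the cone to be the plane, the
half plane $\mu\ge0$ or the first quadrant, and these give the three
lattices listed.

Let $d\ge2$, let $K$ be invariant and take $u\in K$ and $v\in K^\perp$.
For $s\in S^\circ$, Lemma~\ref{lem:parabola} shows that
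$(\pi(s)u)\overline v=0$ almost everywhere. Letting $s\to e$ gives
$u\overline v=0$. So $K$ is invariant for all multiplication operators,
and $K=L^2(E)$ for some $E$. Such a space is invariant for $\pi(S)$
exactly when it is invariant for the translations by $\chi(S)$, which is a
half line or the whole line. The lattice is therefore $\Nv$, or its
reflection, or is trivial.
\end{proof}

\begin{defn}
A compact generating set $\Gamma\subseteq\fg$ is \emph{stable} for $\pi$
if either $\Lat\pi(S_\Gamma)$ is trivial, or $\Lat\pi(S_{\Gamma'})$ is
nontrivial for some neighbourhood $\Gamma'$ of $\Gamma$.
\end{defn}

For example, the two generators of $\cW$ form a stable set.

\begin{lem}
The stable sets form a dense open subset of the space of compact
generating sets, with the Hausdorff metric.
\end{lem}
\begin{proof}
Let $\mathcal T$ be the family of sets with trivial lattice. The other
stable sets form the interior of the complement of $\mathcal T$, so it is
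enough to show that $\mathcal T$ is open. Let $\Gamma\in\mathcal T$. By
Theorem~\ref{thm:main} there is a point
$g\in S_\Gamma^\circ\cap\supp\Theta$. Choose a regular product $h$ so near
to $e$ that $gh^{-1}\in S_\Gamma$. Then $g=(gh^{-1})h$ is a regular
product. By the implicit function theorem, $g$ is also a regular product
for every $\Gamma_1$ sufficiently close to $\Gamma$. So
$S_{\Gamma_1}^\circ$ meets $\supp\Theta$, and $\Gamma_1\in\mathcal T$.
\end{proof}

\begin{thm}\label{thm:class}
Let $\Gamma$ be stable for $\pi$ and suppose that $\Lat\pi(S_\Gamma)$ is
nontrivial. If $n=1$ then this lattice is unitarily equivalent to the arc
$\Nv$ or to the disc $\Lat\cW$. Otherwise it contains a homeomorphic copy
of the Hilbert cube.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:one} we may assume that $n\ge2$. Apply
Theorem~\ref{thm:main} to $S_{\Gamma'}$, where $\Gamma'$ is a
neighbourhood of $\Gamma$ with nontrivial lattice. We obtain a
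polarisation $P$ and an $S_{\Gamma'}$-invariant subset $E$ of $M=G/P$ such
that $E$ and its complement have interior points. For $X\in\fg$ and a
function $f$ on $M$, write $Xf(m)$ for the derivative of $f(\exp(tX)m)$ at
$t=0$.

Fix a norm on $\fg$. Choose $\varepsilon>0$ and a neighbourhood $V$ of $e$
such that $\Ad(g^{-1})(X+X')\in\Gamma'$ whenever $g\in V$, $X\in\Gamma$
and $\|X'\|\le\varepsilon$. Let $\psi\in C_c^\infty(V)$ be nonnegative with
integral one and put
\[
\tau(m)=\int\psi(g)1_E(g^{-1}m)\,dg.
\]
This function is smooth and bounded, and we take the support of $\psi$ so
small that it is not constant. By the choice of $V$, it is nondecreasing
along the flow of each $X+X'$. Hence
\[
X\tau\ge\max_{\|X'\|\le\varepsilon}|X'\tau|,\qquad X\in\Gamma.
\]
Choose $m_0$ with $d\tau(m_0)\ne0$ and put $c=\tau(m_0)$. Since $G$ is
transitive on $M$, there are $\delta>0$ and an open neighbourhood $O$ of
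$m_0$ such that $X\tau\ge2\delta$ on $O$ for all $X\in\Gamma$.

The set $\{m\in O:\tau(m)=c\}$ is a manifold of dimension $n-1\ge1$. So it
contains points $m_1,m_2,\dots$ which have disjoint neighbourhoods, all
lying in a fixed compact subset of $O$. Choose smooth functions $f_j\ge0$,
compactly supported in these neighbourhoods, with $f_j(m_j)>0$. Scale them
so that $\sum f_j$ converges absolutely in $C^1$ and $|Xf_j|\le\delta$ for
$X\in\Gamma$. For $a\in[0,1]^{\mathbb N}$ put
\[
\tau_a=\tau+\sum_j a_jf_j,\qquad E_a=\{m:\tau_a(m)>c\}.
\]
For $X\in\Gamma$ we have $X\tau_a\ge0$ on $M$ and $X\tau_a\ge\delta$ on
$O$. In particular $L^2(E_a)\in\Lat\pi(S_\Gamma)$. The set
$\{m\in O:\tau_a(m)=c\}$ is null and $\tau_a=\tau$ off $O$, so the map
$a\mapsto[L^2(E_a)]$ is continuous by dominated convergence.

It remains to see that this map is injective. Suppose that $a_j<b_j$.
Follow the flow of some $X\in\Gamma$ backwards from $m_j$. While $f_j>0$
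the bounded function $\tau$ decreases at rate at least $2\delta$, so we
reach a first zero of $f_j$, and there $\tau<c$. At some earlier point we
therefore have $f_j>0$ and $\tau+\frac12(a_j+b_j)f_j=c$. A neighbourhood
of this point lies in $E_b\setminus E_a$.
\end{proof}

\begin{rem}
Stability cannot simply be omitted. The Weyl semigroup in one variable,
together with the whole Heisenberg group in a second, has lattice
$\{K\otimes L^2(\bR):K\in\Lat\cW\}$. We do not know whether every
nontrivial finite dimensional lattice of a Lie semigroup in $G$ is
obtained in this way from $\Nv$ or $\Lat\cW$.
\end{rem}

\subsection{An exponential group}\label{sec:exp}

Irreducible representations of exponential solvable groups are also
induced from characters, so Volterra subspaces may be defined as before.
It remains true that the Lie algebra of any polarisation is conjugate to a
subalgebra which is a maximal isotropic subspace for $\ell([X,Y])$
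(\cite{Ber}, Chapter~VI).

\begin{thm}
There are an irreducible unitary representation $\pi$ of an exponential
solvable Lie group and an open subsemigroup $S$ such that $\pi(S)$ has a
nontrivial invariant subspace, but no nontrivial invariant Volterra
subspace.
\end{thm}
\begin{proof}
On $\bR^3$ let $q(x)=x_1^2+x_2^2-x_3^2$ and $A_t=e^tR_t$, where $R_t$ is
rotation through the angle $t$ about the third axis. The space
$\mathcal Q$ of real polynomials $a+b\cdot x+cq(x)$ is invariant under the
substitutions $x\mapsto A_tx+w$. So the group
$G=\mathcal Q\rtimes(\bR^3\rtimes\bR)$ acts on $L^2(\bR^3)$ by
\[
\pi(g)f(x)=e^{ip(x)}e^{3t/2}f(A_tx+w),\qquad g=(p,w,t).
\]
The eigenvalues of the adjoint action of $\fg$ are real multiples of $1$
and $1\pm i$, so $G$ is exponential. The representation is irreducible,
since it includes the Weyl operators. It is induced from the character
$e^{ip(0)}$ of $P_0=\{g:w=0\}$, and so corresponds to the functional
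$\ell(p,w,t)=p(0)$.

The radical of the form $\ell([X,Y])$ is spanned by $i$, $iq$ and the
generator of $(A_t)$. Let $\fp$ be a subalgebra which is a maximal
isotropic subspace, so that it contains the radical, and suppose that
$T=\partial_w+ib\cdot x\in\fp$. Then $\fp$ contains $[T,iq]=i\partial_wq$,
and also the conjugates of $T$ under the group $(A_t)$. Isotropy gives
$\partial_{A_tw}\partial_wq=0$, that is,
\[
(w_1^2+w_2^2)\cos t=w_3^2,\qquad t\in\bR.
\]
So $w=0$. Thus $P_0$ is the only polarisation up to conjugacy, and the
Volterra subspaces are just the spaces $L^2(E)$ with $E\subseteq\bR^3$.

Let $G$ act on $\mathcal Q$ by $(g\cdot r)(x)=p(x)+r(A_tx+w)$ and put
\[
\cF=\{a+b\cdot x+cq:|b|<1,\ |c|<1\},\qquad
S=\{g:g\cdot\overline\cF\subseteq\cF\}.
\]
Since $\overline\cF$ is compact modulo constants, $S$ is an open
subsemigroup. For each $w$ it contains $(0,w,t)$ for all sufficiently
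negative $t$. If $L^2(E)$ is invariant and $w$ is a density point of $E$,
then $E$ contains $A_{-t}(E-w)$ up to a null set for all such $t$. Letting
$t\to-\infty$, we see that $E$ has null complement. So there is no
nontrivial invariant Volterra subspace.

Now put $y=(x_2+x_3)/\sqrt2$ and $z=(x_2-x_3)/\sqrt2$, so that
$q=x_1^2+2yz$. Each $r\in\cF$ is an affine function of $z$, with slope of
modulus less than $3$ when $|y|<1$. Let $v=v_1(x_1,y)v_2(z)$ be a nonzero
Schwartz function, where $v_1$ is supported in $|y|<1$ and the Fourier
transform of $v_2$ vanishes on $[-3,3]$. Integrating first in $z$ gives
$\int e^{ir}\overline v\,dx=0$ for $r\in\cF$. Let $\psi\ge0$ be a nonzero
smooth function with compact support in $\{|b|<1,\ |c|<1\}$ and put
\[
u(x)=\int\psi(b,c)e^{i(b\cdot x+cq(x))}\,db\,dc.
\]
This function is continuous and rapidly decreasing, and $u(0)>0$. For
$s\in S$ the function $\pi(s)u$ is an integral of functions $e^{ir}$ with
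$r\in\cF$. By Fubini's theorem $\langle\pi(s)u,v\rangle=0$, and so
$\Lat\pi(S)$ is nontrivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} H. Abels and E. B. Vinberg, Subsemigroups of nilpotent Lie
groups, \emph{J. Lie Theory} 30 (2020), 171--178.

\bibitem{Ber} P. Bernat et al., \emph{Repr\'esentations des groupes de Lie
r\'esolubles}, Dunod, Paris, 1972.

\bibitem{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of
nilpotent Lie groups and their applications, Part I}, Cambridge University
Press, 1990.

\bibitem{HHL} J. Hilgert, K. H. Hofmann and J. D. Lawson, \emph{Lie
groups, convex cones, and semigroups}, Oxford University Press, 1989.

\bibitem{Jur} V. Jurdjevic, \emph{Geometric control theory}, Cambridge
University Press, 1997.

\bibitem{KaP1} E. Kastis and S. C. Power, The operator algebra generated
by the translation, dilation and multiplication semigroups, \emph{J.
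Funct. Anal.} 269 (2015), 3316--3335.

\bibitem{KaP2} E. Kastis and S. C. Power, The parabolic algebra revisited,
arXiv:2006.00307.

\bibitem{KP1} A. Katavolos and S. C. Power, The Fourier binest algebra,
\emph{Math. Proc. Cambridge Philos. Soc.} 122 (1997), 525--539.

\bibitem{KP2} A. Katavolos and S. C. Power, Translation and dilation
invariant subspaces of $L^2(\bR)$, \emph{J. Reine Angew. Math.} 552
(2002), 101--129.

\bibitem{Kir} A. A. Kirillov, Unitary representations of nilpotent Lie
groups, \emph{Russian Math. Surveys} 17 (1962), no.~4, 53--104.

\bibitem{Lev} R. H. Levene, A double triangle operator algebra from
$SL_2(\bR_+)$, \emph{Canad. Math. Bull.} 49 (2006), 117--126.

\bibitem{LP} R. H. Levene and S. C. Power, Manifolds of Hilbert space
projections, arXiv:0709.2117.

\bibitem{Lom} V. I. Lomonosov, Invariant subspaces for the family of
operators which commute with a completely continuous operator,
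\emph{Funct. Anal. Appl.} 7 (1973), 213--214.

\bibitem{OAI} OpenAI, Backward intertwiners and a transitive commutant,
preprint, 2026, github.com/openai/math.

\bibitem{Qin} J. Qin, Twisted convolution with conic support and the
parabolic algebra, arXiv:2611.12631.

\bibitem{RR} H. Radjavi and P. Rosenthal, \emph{Simultaneous
triangularization}, Springer, 2000.

\bibitem{Wag} B. H. Wagner, Weak limits of projections and compactness of
subspace lattices, \emph{Trans. Amer. Math. Soc.} 304 (1987), 515--535.

\end{thebibliography}
\end{document}
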